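\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Small profinite groups and Engel Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A profinite group is small, in the sense of Newelski, if a compact group of automorphisms has countably many orbits on its finite tuples. Such groups are conjectured to be virtually soluble. We prove that they are virtually nilpotent whenever the exponent is finite and divisible neither by $8$ nor by the square of an odd prime, and that small $n$-Engel pro-$p$ groups are nilpotent for $p>n$. For the remaining finite exponents we reduce the conjecture to a problem on graded Lie algebras, which we leave open. The main tool is a finite generation theorem for bilinear maps on small groups.
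\end{abstract}

\section{Introduction}

All profinite groups in this paper are countably based. Such a group $G$ will come with a compact group $\Gamma$ acting on it continuously by automorphisms, and {\em invariant} will mean $\Gamma$-invariant. The invariant open normal subgroups form a basis at the identity, so $\Gamma$ preserves an inverse system of finite groups with limit $G$. We call $G$ {\em small} if $\Gamma$ has countably many orbits on $G^n$ for every $n$. The notion was introduced by Newelski \cite{n1,n2}, with orbits playing the part of complete types. It is unrelated to the condition, sometimes given the same name, of having finitely many open subgroups of each index.

Newelski asked whether every small profinite group has an open abelian subgroup. This problem has been divided into three conjectures about a small profinite group $G$ (see \cite{kw}, \cite{kr} and \cite[Conjecture 0.7]{kw2}):

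(A) $G$ is virtually soluble;

(B) if $G$ is virtually soluble then it is virtually nilpotent;

(C) if $G$ is virtually nilpotent then it is virtually abelian.

\noindent
Our subject is (A). It is known when $G$ is $m$-normal, by Newelski \cite{n2}, or $m$-stable, by Wagner \cite{wagner}; in these cases $G$ is in fact virtually abelian. Both hypotheses restrict the behaviour of orbits over parameters. We assume nothing about orbits beyond smallness, and prove the following.

\begin{theorem}\label{main}
Let $G$ be a small profinite group. Suppose that for every prime $p$, the Sylow $p$-subgroups of $G$ have exponent dividing $p$, or have exponent $4$, or are $n$-Engel for some $n<p$. Then $G$ has an open nilpotent subgroup.

In particular, this holds if $G$ has finite exponent divisible neither by $8$ nor by the square of an odd prime.
\end{theorem}

We do not prove (A) in full: the first exponents not covered are $8$ and $9$. Theorem~\ref{main} comes from the next result, which has no hypothesis on the exponent. Here $L(P)$ is the graded Lie algebra over ${\mathbb F}_p$ given by the lower central series of $P$, as described in Section 2.

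\begin{theorem}\label{structure}
(i) Every small profinite group has an invariant open normal subgroup $P_1\times\ldots\times P_t$, where each $P_i$ is a pro-$p_i$ group and the primes $p_i$ are distinct.

(ii) For a small pro-$p$ group $P$, the following are equivalent.
\begin{enumerate}
\item $P$ is nilpotent.
\item Each element of $P$ lies in a soluble normal subgroup.
\item Each non-zero graded quotient of $L(P)$ has a non-zero abelian ideal.
\end{enumerate}
\end{theorem}

Our reduction to pro-$p$ groups uses an idea from Macpherson and Tent \cite{mt}. They treat a profinite group together with its open subgroups as a first order structure, and observe that NTP${}_2$ rules out large Cartesian products whose factors are cut out by uniformly definable subgroups. From this they obtain finite rank and a decomposition into finitely many pro-$p$ groups, and Lazard's theorem completes their analysis. The obstruction from Cartesian products survives when definability is replaced by invariance (Lemma~\ref{product}), and it gives part (i). Finite rank does not survive, since an infinite small group is never finitely generated. For part (ii) we prove that bilinear maps are finitely generated in the following sense. We write $\beta(A,B)$ for the subgroup generated by the $\beta(a,b)$ with $a\in A$ and $b\in B$.

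\begin{proposition}\label{fg}
Let $U,V,W$ be profinite ${\mathbb F}_p$-spaces with actions of $\Gamma$, such that $U\times V\times W$ is small. Let $\beta:U\times V\to W$ be continuous, bilinear and $\Gamma$-equivariant. Then there are finite sets $X\subseteq U$ and $Y\subseteq V$ with
$$\beta(U,V)=\beta(X,V)+\beta(U,Y).$$
\end{proposition}

We then apply Kostrikin's theorem on abelian ideals in Engel Lie algebras.

There is a parallel with $\omega$-categorical structures. Cherlin \cite{cherlin} proved that $\omega$-categorical nil rings are nilpotent, and d'Elb\'ee and Traustason \cite{dt} recently did the same for $\omega$-categorical $n$-Engel Lie algebras of characteristic $p\geq n$. Those results do not apply here, since smallness allows infinitely many orbits, and our proof does not use them.

\begin{example}
The identities in Theorem~\ref{main} do not by themselves force solubility. Razmyslov showed that the finite groups of exponent $4$, and those of any prime exponent $p\geq 5$, have unbounded derived length (see \cite{raz}). So there are countably based pro-$p$ groups of these exponents with no open soluble subgroup. By Theorem~\ref{main}, no compact group of automorphisms makes such a group small.

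Compactness of $\Gamma$ is also needed. The symmetric group on ${\mathbb N}$ has countably many orbits on tuples from the Cartesian power $A_5^{\mathbb N}$. This power has exponent $30$ and is not virtually soluble.
\end{example}

We collect the background in Section 2 and prove Proposition~\ref{fg} in Section 3. The two theorems are proved in Section 4. In Section 5 we describe the soluble radical of an arbitrary small profinite group, and isolate what is missing for the other exponents.

\section{Background}

Suppose that $G$ is small. If $N\triangleleft H$ are closed invariant subgroups then $H/N$ is small, and so is any finite product of such sections. These groups remain small if $\Gamma$ is replaced by the stabiliser of a finite tuple $a$ of their elements, since the orbit of $x$ under this stabiliser is determined by the $\Gamma$-orbit of $(a,x)$. We use these remarks without further comment.

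The next lemma is due to Newelski \cite{n1}; see also \cite[Section 1]{dk}. We include the short proof.

\begin{lemma}\label{basic}
Let $G$ be a small profinite group.

(i) Each non-empty invariant open subset of $G$ contains an open orbit.

(ii) Each invariant subgroup of $G$ is closed.

(iii) Each non-empty chain of invariant subgroups has a largest member.

(iv) $G$ is locally finite.
\end{lemma}

\begin{proof}
(i) Orbits are closed, as $\Gamma$ is compact. By Baire's theorem some orbit in the given set has an interior point, and so is open.

(ii) The closure $\bar K$ of an invariant subgroup $K$ has a relatively open orbit. This orbit meets $K$, so lies in $K$. Thus $K$ is open in $\bar K$, and hence closed.

(iii) The union $K$ of the chain is closed, so has a relatively open orbit. Some member of the chain contains this orbit, and therefore has finite index in $K$.

(iv) The subgroup generated by a finite tuple is invariant under the stabiliser of that tuple. By (ii) it is a countable compact group, so it is finite.
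\end{proof}

We need one structural result on torsion groups.

\begin{fact}[Wilson \cite{w1}]\label{wilson}
A profinite torsion group has a finite series of closed characteristic subgroups in which each factor is a pro-$p$ group for some prime $p$, or a Cartesian product of isomorphic finite simple groups.
\end{fact}

Let $P$ be a small pro-$p$ group with lower central series $(\gamma_i)$. Put
$$L_i(P):=\gamma_i/\gamma_i^p\gamma_{i+1},\qquad L(P):=\bigoplus_{i\geq 1}L_i(P).$$
All the subgroups involved are closed, by Lemma~\ref{basic}(ii). Commutation makes $L(P)$ a graded Lie algebra over ${\mathbb F}_p$, generated by $L_1(P)$, and $\Gamma$ acts on it by graded automorphisms. Each $L_i(P)$ is a small profinite group, and the bracket is continuous on each pair of components. Any finite subset of $L(P)$ lies in the subalgebra generated by the images in $L_1(P)$ of finitely many elements of $P$. These generate a finite $p$-group, so $L(P)$ is locally nilpotent.

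If $L_c(P)=0$ then the abelian pro-$p$ group $\gamma_c/\gamma_{c+1}$ is $p$-divisible, hence trivial. It follows by passing to finite quotients that $\gamma_c=1$. So $P$ is nilpotent if and only if $L(P)$ is.

Commutators are left-normed. A group or Lie algebra is {\em $n$-Engel} if the commutator $[x,y,\ldots,y]$, with $n$ entries $y$, is always trivial. The {\em linearised $n$-Engel identity} for Lie algebras is
$$\sum_{\sigma\in S_n}[x,y_{\sigma(1)},\ldots,y_{\sigma(n)}]=0.$$
In characteristic $p>n$ it implies the $n$-Engel identity, on setting all the $y_i$ equal.

\begin{fact}\label{lie}
(i) If $P$ has exponent $q$, then $L(P)$ satisfies the linearised $(q-1)$-Engel identity. If $P$ is $n$-Engel, then $L(P)$ satisfies the linearised $n$-Engel identity. (See \cite[Chapter 2]{vl} and \cite{w2}.)

(ii) A non-zero $n$-Engel Lie algebra over a field of characteristic $p>n$ has a non-zero abelian ideal. (Kostrikin \cite{kostrikin}.)

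(iii) In a group of exponent $4$, a commutator $[x_1,\ldots,x_r]$ with $r\geq 6$ and with at least four equal entries lies in $\gamma_{r+1}$. (Wright \cite{wright}.)
\end{fact}

\section{Proof of Proposition~\ref{fg}}

The idea is that a long sum of values of $\beta$, taken at random, has bounded density with respect to Haar measure. We compare this with an exact formula for the probability that two such sums agree. That formula is a version of the familiar relation between the bias of a bilinear map and its rank, which underlies the analytic rank of Gowers and Wolf \cite{gw}.

By Lemma~\ref{basic}(ii) the subgroup $\beta(U,V)$ is closed, so we may assume that it equals $W$. Let $S_k$ be the closed set of sums of $k$ values of $\beta$. These sets increase with $k$ and cover $W$. By Baire's theorem one of them contains a coset of an open subgroup, and then finitely many of its translates cover $W$. Hence $W=S_k$ for some $k$. In other words, the continuous equivariant bilinear map
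$$\Phi:U^k\times V^k\to W,\qquad \Phi(x,y):=\sum_{i=1}^k\beta(x_i,y_i),$$
is surjective.

Choose an open orbit $O'\subseteq W$. By Lemma~\ref{basic}(i) there is an open orbit $O\subseteq\Phi^{-1}(O')$, and necessarily $\Phi(O)=O'$. Let $\mu$ and $\nu$ be the normalised Haar measures on $U^k\times V^k$ and on $W$. Both are $\Gamma$-invariant. An orbit of a compact group carries only one invariant Borel probability measure. Therefore $\Phi$ takes the normalised restriction of $\mu$ to $O$ to the normalised restriction of $\nu$ to $O'$.

Now $O$ contains a coset $B$ of $U_0^k\times V_0^k$, for some open subgroups $U_0\leq U$ and $V_0\leq V$. Put $C:=\mu(O)/(\mu(B)\nu(O'))$. If $(x,y)$ is uniformly distributed on $B$, then $\Pr(\Phi(x,y)\in E)\leq C\nu(E)$ for every Borel set $E\subseteq W$. Let $(x',y')$ be a second uniform point of $B$, independent of the first. For each open subgroup $N\leq W$ we obtain
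\begin{equation}\label{collision}
\Pr\big(\Phi(x,y)-\Phi(x',y')\in N\big)\leq \frac{C}{|W:N|}.
\end{equation}

We compute the left side using the identity
$$\Phi(x,y)-\Phi(x',y')=\Phi(x-x',y)+\Phi(x',y-y').$$
Given $x'$ and $y$, the differences $x-x'$ and $y-y'$ are independent and uniform on $U_0^k$ and $V_0^k$. The right side of the identity is additive in this pair of differences. So it is uniformly distributed on the closed subgroup
$$D=D(x',y):=\Phi(U_0^k,y)+\Phi(x',V_0^k),$$
and it lies in $N$ with conditional probability $|W:D+N|/|W:N|$. Thus (\ref{collision}) says that the expected value of $|W:D+N|$ is at most $C$.

As $N$ runs through a descending basis of open subgroups, $|W:D+N|$ increases to $|W:D|$. By monotone convergence the expected value of $|W:D|$ is at most $C$. In particular $D(x',y)$ has finite index for some $x'$ and $y$. Let $X$ and $Y$ consist of the entries of these two tuples, so that $D\subseteq\beta(X,V)+\beta(U,Y)$. Finally, choose representatives for the cosets of $D$, write each as a sum of values $\beta(u,v)$, and add the finitely many elements $u$ which occur to $X$. $\Box$

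\medskip

In a Lie algebra one of the two finite sets can be eliminated.

\begin{corollary}\label{onesided}
Let $P$ be a small pro-$p$ group, and write $L_i=L_i(P)$. For each $i$ there is a finite set $X\subseteq L_1$ with $L_{i+1}=[L_i,X]$.
\end{corollary}

\begin{proof}
Proposition~\ref{fg} gives finite sets $Y\subseteq L_i$ and $X\subseteq L_1$ with $L_{i+1}=[Y,L_1]+[L_i,X]$. Enlarge $X$ so that $Y$ lies in the span of the commutators of length $i$ in elements of $X$. By the Jacobi identity, $[L_1,Y]\subseteq[L_1,X,\ldots,X]\subseteq[L_i,X]$.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{structure}}

We begin with the counterpart for small groups of \cite[Lemma 4.3]{mt}.

\begin{lemma}\label{product}
Suppose that a small profinite group $H$ is a Cartesian product of non-trivial profinite groups $T_j$, for $j\in J$. Suppose also that $\Gamma$ permutes the kernels of the projections $\pi_j:H\to T_j$, with finite orbits. Then $J$ is finite.
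\end{lemma}

\begin{proof}
Regard $\Gamma$ as acting on $J$. For $h\in H$, consider the set of $\Gamma$-orbits on $J$ which contain some $j$ with $\pi_j(h)\neq 1$. This set depends only on the orbit of $h$, and every set of orbits on $J$ arises in this way. If $J$ were infinite, there would therefore be uncountably many orbits on $H$.
\end{proof}

\noindent{\em Proof of Theorem~\ref{structure}(i).}
Let $G$ be small. By Lemma~\ref{basic}(iv) it is a torsion group, so it has a series as in Fact~\ref{wilson}. In a Cartesian product of non-abelian finite simple groups, the kernels of the projections are the maximal open normal subgroups, and $\Gamma$ permutes these with finite orbits. So by Lemma~\ref{product} each factor of this kind is finite. After replacing $G$ by a sufficiently small invariant open normal subgroup, we may assume that each factor is a pro-$p$ group for some $p$. Only finitely many primes are now involved. It is therefore enough to find an invariant open normal subgroup which is pronilpotent, and we do so by induction on the length of the series.

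Let $P$ be the lowest non-trivial term, a pro-$p$ group. By induction we may assume that $G/P$ is pronilpotent. Write $G/P=S/P\times K/P$, where $S/P$ is pro-$p$ and $K/P$ is pro-$p'$. The group $K/P$ acts on the Frattini quotient $V$ of $P$, and so on its discrete dual $\widehat V$. By Maschke's theorem $\widehat V$ is a direct sum of finite simple modules. Hence $V$ is the Cartesian product of the duals of the homogeneous components of $\widehat V$.

The group $\Gamma$ permutes these components. Each component is determined by any one of its non-zero elements, and each element of $\widehat V$ has a finite $\Gamma$-orbit. So Lemma~\ref{product} applies, and there are only finitely many components. It follows that $C_K(V)$ is open in $K$. Passing to an invariant open normal subgroup of $G$ which contains $P$, we may assume that $K$ centralises $V$.

By the Schur--Zassenhaus theorem \cite[Proposition 2.3.3]{w3}, $K=P\rtimes Q$ for a pro-$p'$ group $Q$. As $Q$ centralises the Frattini quotient of $P$, it centralises $P$. Thus $Q$ is characteristic in $K$, and $G=S\times Q$. Since $S$ is pro-$p$ and $Q\cong K/P$, the group $G$ is pronilpotent. $\Box$

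\medskip

We turn to part (ii). For the next three lemmas, {\em let $P$ be a small pro-$p$ group which is not nilpotent}. If $L$ is a graded quotient of $L(P)$, we call the ideals $T_r:=\bigoplus_{i\geq r}L_i$ its {\em tails}. Since $L$ is generated by $L_1$, it is nilpotent exactly when some $L_r$ is zero, and then $T_r=0$.

\begin{lemma}\label{critical}
There is an invariant graded ideal $I$ of $L(P)$ such that $L:=L(P)/I$ is not nilpotent, and every non-zero invariant graded ideal of $L$ contains a tail.
\end{lemma}

\begin{proof}
Consider a chain of invariant graded ideals with non-nilpotent quotients. If its union contained $L_r(P)$, then so would one of its members, by Lemma~\ref{basic}(iii) applied to $L_r(P)$. So the union has a non-nilpotent quotient too. By Zorn's lemma there is a maximal such ideal $I$.
\end{proof}

Fix $L$ as in the lemma. Its components are again small profinite groups, by Lemma~\ref{basic}(ii). In the next proof we treat a cyclic module over commuting operators as a commutative ring. Krupi\'nski and Wagner \cite[Theorem 3.5]{kw} also pass from soluble groups to commutative rings, in their reduction of (B).

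\begin{lemma}\label{notsoluble}
No tail of $L$ is soluble.
\end{lemma}

\begin{proof}
The last non-zero derived term of a soluble tail is an invariant graded abelian ideal, and so contains a tail. We may therefore suppose, for a contradiction, that some $T_r$ is abelian.

Call $i$ {\em active} if $L_i$ centralises no tail. Then $1$ is active and no $i\geq r$ is active. Let $s$ be the largest active integer. We can choose $t\geq r$ so that $T_t$ is centralised by each $L_i$ with $s<i<r$, and hence by $T_{s+1}$. Put $A:=L_s$. As $[A,L]\subseteq T_{s+1}$, the elements of $A$ act on $T_t$ as $L$-module endomorphisms. In particular these operators commute with one another. For $M\subseteq T_t$ and $B\subseteq A$, write $MB$ for the span of the brackets $[m,b]$, and $MB^k$ for the result of applying $B$ a total of $k$ times.

\medskip

{\em Claim.} $T_tA^k=0$ for some $k$.

{\em Proof.} Apply Proposition~\ref{fg} to the bracket $L_t\times A\to L_{t+s}$. We obtain finite sets $X\subseteq A$ and $Y\subseteq L_t$ with $L_tA=L_tX+YA$. Since the operators commute, induction on $k$ gives
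\begin{equation}\label{first}
L_tA^k\subseteq L_tX^k+YA^k.
\end{equation}

Fix $v\in Y$. The group $vA$ is closed and is invariant under the stabiliser of $v$. Working with this stabiliser, apply Proposition~\ref{fg} to the bracket $vA\times A\to L_{t+2s}$. There are finite sets $X',X''\subseteq A$ with $vA^2=(vX')A+(vA)X''$. Add $X'\cup X''$ to $X$, for each of the finitely many $v\in Y$; this preserves (\ref{first}). By commutativity we now have $vA^2=vAX$, and hence
\begin{equation}\label{second}
vA^{k+1}=vX^kA\qquad(v\in Y,\ k\geq 1).
\end{equation}

The subgroups $\{w\in L_t:wX^k=0\}$ form a chain, and are invariant under the pointwise stabiliser of $X$. They cover $L_t$, because $L$ is locally nilpotent. By Lemma~\ref{basic}(iii), $L_tX^k=0$ for some $k$. Now (\ref{first}) and (\ref{second}) give $L_tA^{k+1}=0$. As $L_t$ generates the $L$-module $T_t$, the claim follows.

\medskip

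Take the least $k$ as in the claim. Then $T_tA^{k-1}$ is a non-zero invariant graded ideal of $L$, so it contains a tail. It is centralised by $A=L_s$, which is impossible as $s$ is active.
\end{proof}

\begin{lemma}\label{noabelian}
The algebra $L$ has no non-zero abelian ideal.
\end{lemma}

\begin{proof}
Suppose that it has one. The homogeneous components of highest degree of the non-zero elements of this ideal span a non-zero graded abelian ideal. So the sum of all graded abelian ideals of $L$ is non-zero. This sum is invariant, and hence contains some tail $T_r$. Any finite subset of $T_r$ thus lies in a sum of finitely many abelian ideals, which is a soluble ideal.

By Lemma~\ref{notsoluble} there are $a,b\geq r$ with $[L_a,L_b]\neq 0$. Proposition~\ref{fg} gives finite sets $X\subseteq L_a$ and $Y\subseteq L_b$ such that
$$[L_a,L_b]=[X,L_b]+[L_a,Y].$$
So the ideal $J$ generated by $[L_a,L_b]$ lies in the ideal generated by $X\cup Y$, and is soluble. But $J$ is non-zero, graded and invariant, so it contains a tail. This contradicts Lemma~\ref{notsoluble}.
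\end{proof}

\noindent{\em Proof of Theorem~\ref{structure}(ii).}
The implication ($1.\Rightarrow 2.$) is clear, and Lemmas~\ref{critical} and~\ref{noabelian} prove the contrapositive of ($3.\Rightarrow 1.$).

For ($2.\Rightarrow 3.$), let $L$ be a non-zero graded quotient of $L(P)$. Choose $g\in P$ with non-zero image in $L_1$, and a soluble normal subgroup $N$ containing $g$. For any normal subgroup $M$ of $P$, the images of the groups $M\cap\gamma_i$ in $L_i$ span an ideal $L_M$ of $L$, and $[L_M,L_M]\subseteq L_{[M,M]}$. So $L_N$ is a non-zero soluble ideal. The last non-zero term of its derived series is an abelian ideal of $L$. $\Box$

\medskip

\noindent{\em Proof of Theorem~\ref{main}.}
Take $P_1\times\ldots\times P_t$ as in Theorem~\ref{structure}(i). Each $P_i$ is characteristic in this product, so is small, and it lies in a Sylow subgroup of $G$. Let $P=P_i$ and $p=p_i$. It suffices to check condition (3.) of Theorem~\ref{structure}(ii), so let $L$ be a non-zero graded quotient of $L(P)$.

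If $P$ has exponent $p$, or is $n$-Engel with $n<p$, then $L$ is $(p-1)$-Engel by Fact~\ref{lie}(i). It therefore has a non-zero abelian ideal, by Fact~\ref{lie}(ii).

If $P$ has exponent $4$, let $J$ be the ideal generated by a non-zero $y\in L_1$. By the Jacobi identity, a commutator of six elements of $J$ is a linear combination of left-normed commutators in elements of $L_1$, each with at least six entries equal to $y$. These vanish by Fact~\ref{lie}(iii). So $J$ is nilpotent, and its centre is a non-zero abelian ideal of $L$. $\Box$

\section{Further observations}

We first record a consequence of Theorem~\ref{structure} for arbitrary small groups.

\begin{proposition}
Every small profinite group $G$ has a largest soluble normal subgroup. This subgroup is closed and virtually nilpotent.
\end{proposition}

\begin{proof}
Let $R$ be the product of all soluble normal subgroups of $G$. It is invariant, hence closed, and each finite subset of $R$ lies in a soluble normal subgroup of $G$. Let $N=P_1\times\ldots\times P_t$ be the open subgroup of $R$ given by Theorem~\ref{structure}(i). Each $P_i$ satisfies condition (2.) of Theorem~\ref{structure}(ii), so $N$ is nilpotent. The finite group $R/N$ is soluble, and therefore so is $R$.
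\end{proof}

Next we show that a counterexample to (A) of finite exponent would give a Lie algebra with strong properties, in whose description neither $\Gamma$ nor the topology appears.

\begin{proposition}\label{reduction}
Suppose that some small profinite group of finite exponent is not virtually nilpotent. Then for some prime $p$ there is a locally nilpotent graded Lie algebra $M=\bigoplus_{i\geq 1}M_i$ over ${\mathbb F}_p$, satisfying a linearised Engel identity, such that:

(i) $M$ is non-zero and has no non-zero abelian ideal;

(ii) every proper graded quotient of $M$ is nilpotent;

(iii) for each $i$ there is a finite set $X_i\subseteq M_1$ with $M_{i+1}=[M_i,X_i]$.
\end{proposition}

\begin{proof}
By Theorem~\ref{structure}(i) there is a small non-nilpotent pro-$p$ group $P$ of finite exponent. Take $L$ as in Lemma~\ref{critical}. Given $r$, choose $a,b\geq r$ with $[L_a,L_b]\neq 0$. As in the proof of Lemma~\ref{noabelian}, Proposition~\ref{fg} yields a finite subset of $T_r$ which generates an ideal containing a tail. Hence, if the union of a chain of graded ideals contains a tail, then so does a member of the chain. By Zorn's lemma there is a graded ideal $I$, not necessarily invariant, which is maximal subject to containing no tail. Put $M:=L/I$.

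Then $M$ is not nilpotent, and (ii) holds. If $M$ had a non-zero abelian ideal, it would have a graded one, and so an abelian tail. Thus $I$ would contain $[T_r,T_r]$ for some $r$. But this is a non-zero invariant graded ideal of $L$, so contains a tail. This proves (i). Part (iii) follows from Corollary~\ref{onesided}, and the identity comes from Fact~\ref{lie}(i).
\end{proof}

\begin{remark}
The difficulty lies in the dependence of the finite set on $i$ in Corollary~\ref{onesided}. Suppose that one set $X$ served for all $i$. Then $L_{i+1}(P)=[L_1(P),X,\ldots,X]$, with $i$ entries $X$. This is zero for large $i$, by the last paragraph of the proof of the Claim in Section 4. For commuting operators a single set does serve, and that is why the Claim holds.
\end{remark}

A negative answer to the following would prove (A), and indeed virtual nilpotency, for all small profinite groups of finite exponent. By Kostrikin's theorem the answer is negative when the identity is the linearised $n$-Engel identity with $n<p$.

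\begin{problem}
Is there a Lie algebra with the properties listed in Proposition~\ref{reduction}?
\end{problem}

\end{document}
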